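# Kick stability of Hamiltonian flows under arbitrary kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polterovich and Rudnick showed that a Hamiltonian flow of linear Hofer growth keeps a weak energy conservation law, for many periods, when it is kicked by a Hofer-bounded sequence. We study which parts of this statement can be strengthened.

1) On the 2-sphere no bound on the kicks is needed, and they may be homeomorphisms. If the Hamiltonian is maximal along an equator, the loss of energy, integrated over all periods, is at most a quarter of the area. Similar results hold on other manifolds.

2) On an irrational 4-torus the bound is necessary. Kicks whose norms grow arbitrarily slowly can destroy the law for every period.

3) Exceptional periods cannot be avoided. They may contain any countable set, or an interval, or have density close to one. In particular, super-recurrence is never kick stable for cyclic subgroups.

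The tools are spectral invariants and explicit identities in groups of Hamiltonian diffeomorphisms.

## 1. Introduction and main results

How much of the energy conservation law survives when a Hamiltonian flow is kicked arbitrarily hard? The theory of kick stability in [PR] treats kicks which are bounded in Hofer's norm. We remove this assumption on the sphere and on a number of other manifolds, and then show that several further strengthenings are false.

### *1.1 The setting*

Let $(X,\Omega)$ be a closed connected symplectic manifold with canonical probability measure $\mu$. Put $G=\mathrm{Ham}(X,\Omega)$ and write $\widetilde G$ for its universal cover. Hamiltonians are normalized to have zero mean.

The *length* of a path generated by $Q_t$ is $\int\max_X Q_t\,dt$, and $\rho(g)$ is the infimum of the lengths of paths from $1$ to $g$. Replacing $\max$ by $\max-\min$ gives Hofer's norm $\bar\rho$. We set $\rho_\infty(g)=\lim\rho(g^n)/n$.

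Let $(h^t)$ be the flow of a time-independent Hamiltonian $H\not\equiv0$. Given kicks $\phi_1,\phi_2,\dots$ and a period $\tau\in\mathbb R$, the kicked system has the evolution
$$f^{(i)}(\tau)=\phi_ih^\tau\cdots\phi_1h^\tau,\qquad f^{(0)}(\tau)=1 .$$
Put
$$\lambda_N(\tau)=\max_X\frac1N\sum_{i=0}^{N-1}H\circ f^{(i)}(\tau),\qquad \lambda(\tau)=\limsup_{N\to\infty}\lambda_N(\tau).$$
These numbers lie in $[0,\max H]$, and without kicks they equal $\max H$. We use the terminology of [PR].

- $H$ is a *quasi-integral* if $\lambda(\tau)>0$.
- Let $R(\tau,A)$ be defined like $\lambda(\tau)$, with the indicator function of $A\subset X$ in place of $H$. The set $A$ is *super-recurrent* if $R(\tau,A)>\mu(A)$.
- The system is *strictly ergodic* if the Birkhoff averages of each continuous function converge uniformly to its mean. Such a system has no quasi-integrals and no closed super-recurrent sets.

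Assuming $\sup_i\bar\rho(\phi_i)<\infty$, Polterovich and Rudnick proved the following.

**(I)** [PR, 1.2.D] Let $X=S^2$, and suppose that $\{H=\max H\}$ contains an *equator*, that is, a simple closed curve whose two sides have equal areas. Then, for $\tau>0$ outside a set of finite measure, $H$ is a quasi-integral and $A_\epsilon=\{H>(1-\epsilon)\max H\}$ is super-recurrent. Here $\epsilon\in(0,1)$ is fixed.

**(II)** [PR, 1.6.A] On any $X$, the periods for which $H$ is a quasi-integral have lower density at least $\rho_\infty(h^1)/\max H$.

### *1.2 Arbitrary kicks on the sphere*

Throughout, $S^2$ has area $1$. Our main result strengthens (I).

**Theorem 1.2.A.** *Suppose that the maximum set of $H$ on $S^2$ contains an equator. Let $\{\phi_i\}$ be any sequence of homeomorphisms preserving area and orientation. Then*
$$\int_{-\infty}^{\infty}\big(\max H-\lambda(\tau)\big)\,d\tau\le\frac14,\qquad 
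\int_{-\infty}^{\infty}\big(1-R(\tau,A_\epsilon)\big)\,d\tau\le\frac1{4\epsilon\max H}.$$

Since $\mu(A_\epsilon)<1$, both conclusions of (I) hold for all kicks. The periods for which $H$ is not a quasi-integral have measure at most $1/(4\max H)$, whereas the estimate in [PR] is proportional to $\sup\bar\rho(\phi_i)$. The assumption on orientation is necessary [PR, 1.7.H].

Boundedness can also be dropped for every growing flow on the sphere.

**Theorem 1.2.B.** *Let $(h^t)$ be a Hamiltonian flow on $S^2$ with $\bar\rho(h^t)$ unbounded. There exist $\theta,C>0$, depending only on $H$, with the following property. For any kicks as in 1.2.A and any interval $[a,b]$, the periods in $[a,b]$ for which $H$ or $-H$ is a quasi-integral have measure at least $\theta(b-a)-C$.*

If $H$ is a function of the height, the hypothesis fails exactly when $H$ is odd [BFPS]. In that case the flow has a time-reversing symmetry, and the conclusion fails by [PR, 1.7.F]. So for such flows time reversal is the only obstruction.

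### *1.3 Other manifolds*

**Definition 1.3.A.** A conjugation invariant function $r:\widetilde G\to\mathbb R$ is *admissible with defect $D\ge0$* if $r(fg)\le r(f)+r(g)+D$ for all $f,g$, and $r(f)$ does not exceed the length of any path representing $f$.

**Theorem 1.3.B.** *Let $r$ be admissible with defect $D$. For arbitrary kicks $\phi_i\in G$ and all $a<b$,*
$$\int_a^b\lambda(\tau)\,d\tau\ge-r(h^{a-b})-D .$$
*In particular:*

*(i) $H$ is a quasi-integral on a set of periods of lower density at least $m/\max H$, where $m=-\lim_{t\to+\infty}r(h^{-t})/t$;*

*(ii) if $r$ is a homogeneous quasi-morphism and $r(h^1)=\max H$, then $\int_{\mathbb R}(\max H-\lambda)\,d\tau\le D$.*

**Example 1.3.C.** On every $X$ the spectral invariant of the fundamental class is admissible with $D=0$. If the maximum set of $H$ is superheavy [EP2], then $m=\max H$, and (i) gives density one. On $\mathbb CP^n$ the homogenized spectral invariant is a quasi-morphism [EP1], and (ii) applies whenever the maximum set contains the Clifford torus [EP2].

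### *1.4 The limits of kick stability*

It is natural to expect now that (II) holds for arbitrary kicks on every manifold. This is false.

**Theorem 1.4.A.** *There are a linear symplectic form on $\mathbb T^4$ and a Hamiltonian with $\rho_\infty(h^1)=\max H=1$ such that:*

*(i) for every $M>0$, some kicks with $\bar\rho(\phi_i)\le M$ make the system strictly ergodic for all $|\tau|\le M/100$;*

*(ii) for every positive sequence $M_i\to\infty$, some kicks with $\bar\rho(\phi_i)\le M_i$ make the system strictly ergodic for all $\tau\in\mathbb R$.*

Next, one could hope that (I) holds for all large periods, or for almost all periods, or that the density in (II) is always one. Each of these fails, even for bounded kicks.

**Theorem 1.4.B.** *Let $(h^t)$ be any one-parameter or cyclic subgroup of $G$, on any $X$, and let $E$ be a countable set of periods. There are kicks with $\bar\rho(\phi_i)\to0$ such that the system is strictly ergodic for every $\tau\in E$.*

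With $E=\mathbb N$, this settles in the negative the problem on cyclic subgroups raised in [PR, 1.8.B].

**Theorem 1.4.C.** *There are a Hamiltonian as in 1.2.A and bounded kicks such that the system is strictly ergodic for an interval of periods.*

Rescaling $H$ shows that the bound $1/(4\max H)$ is optimal up to the numerical factor.

**Theorem 1.4.D.** *For every $\delta\in(0,1)$ there are a flow on $S^2$ with $\rho_\infty(h^1)>0$ and bounded kicks such that the system is strictly ergodic for all $\tau\in\mathbb Z+[0,1-\delta]$.*

Thus the positive proportion in (II) and in 1.2.B can be arbitrarily small.

### *1.5 Discussion and open problems*

**Bibliographical remarks.** The interpretation of a Birkhoff sum as the Hamiltonian of a path comes from [PR, 4.4]. We combine it with Floer-theoretic results of [EP1], [LZ], [KS], [CHMSS] and [BFPS], which are recalled where they are used.

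Theorem 1.4.B is a Hamiltonian counterpart of Burago's example on the circle [PR, 2.3]. Lemma 3.1.A is essentially due to Polterovich [P]. Reparametrizing a Hamiltonian by a sawtooth function, as in 3.1.B, is a familiar device in Hofer geometry. Proposition 3.2.A extends the time-reversal construction of [PR, 4.6]. The flow in 1.4.A is a version of Zehnder's example [Z].

**Questions.** We do not know the best constant in 1.2.A. Nor do we know whether the converse of 1.2.B holds for all Hamiltonians.

**Contents.** Section 2. Energy estimates. Section 3. Creating uniform distribution. Section 4. Three locked blocks.

## 2. Energy estimates

### *2.1 Varying the period*

Let $\phi_i\in G$. Choose lifts to $\widetilde G$, fix $N$, and put $W(\tau)=\phi_Nh^\tau\cdots\phi_1h^\tau\in\widetilde G$.

**Lemma 2.1.A.** *For $a<b$, the element $W(b)W(a)^{-1}$ is a product of $N$ conjugates of $h^{b-a}$. It is represented by a path of length $N\int_a^b\lambda_N\,d\tau$.*

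**Proof.** For the first claim, write $\phi_ih^b=(\phi_ih^a)h^{b-a}$ and move the factors $h^{b-a}$ to the left.

By the product formula for Hamiltonians, the path $W(\tau)W(a)^{-1}$ is generated by
$$Q_\tau=\sum_{i=1}^N H\circ(\phi_Nh^\tau\cdots\phi_{i+1}h^\tau\phi_i)^{-1}.$$
Since $H\circ h^\tau=H$, we have $Q_\tau\circ W(\tau)=\sum_{i=1}^NH\circ f^{(i-1)}(\tau)$. Hence $\max Q_\tau=N\lambda_N(\tau)$. $\square$

### *2.2 Proof of 1.3.B*

Put $P=W(b)W(a)^{-1}$. Then $r(P^{-1})\le Nr(h^{a-b})+(N-1)D$. Also $r(1)\ge-D$, so $r(P)+r(P^{-1})\ge-2D$. Therefore
$$\int_a^b\lambda_N\,d\tau\ \ge\ \frac{r(P)}N\ \ge\ -r(h^{a-b})-\frac{N+1}{N}D. \tag{2.2.A}$$
Fatou's lemma, applied to $\max H-\lambda_N$, gives the stated inequality.

The limit in (i) exists by subadditivity, and (i) follows from $\lambda\le\max H$. In case (ii) the function $t\mapsto r(h^t)$ is additive and locally bounded above, so it equals $t\max H$. Let $a\to-\infty$ and $b\to+\infty$. $\square$

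### *2.3 Proof of 1.2.A*

For a smooth equator $L$, let $\ell:\widetilde G\to\mathbb R$ be the Lagrangian spectral invariant of its fundamental class. Put $\gamma(f)=\ell(f)+\ell(f^{-1})$. We need three facts.

- **(L1)** $\ell(1)=0$ and $\ell(fg)\le\ell(f)+\ell(g)$.
- **(L2)** If $f$ is generated by $Q_t$, then $\ell(f)\le\int\max_LQ_t\,dt$.
- **(L3)** For every $\phi\in G$, the infimum of $\gamma(\psi)$ over all $\psi\in\widetilde G$ with $\psi(L)=\phi(L)$ is at most $1/4$.

The first two are proved in [LZ]. The third is the bound of Kislev and Shelukhin [KS, §1.2] for $\mathbb RP^1\subset\mathbb CP^1$.

1\) Write $m=\max H$ and fix $\delta,T>0$. The given curve has an annular neighbourhood, with smooth boundary, on which $H\ge m-\delta$. Both complementary discs have area less than $1/2$. So this annulus contains a smooth equator $L$.

2\) Assume first that $\phi_i\in G$, and put $\eta_0=1$. Given $\eta_{i-1}$, use (L3) and the symmetry of $\gamma$ to choose $\psi_i$ with
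$$\psi_i^{-1}(L)=(\phi_i\eta_{i-1})^{-1}(L),\qquad\gamma(\psi_i)\le\tfrac14+\delta .$$
Then $\eta_i=\phi_i\eta_{i-1}\psi_i^{-1}$ preserves $L$. The flow $h_i^t=\eta_{i-1}^{-1}h^t\eta_{i-1}$ is generated by $H\circ\eta_{i-1}$, which is at least $m-\delta$ on $L$. By (L2), $\ell(h_i^{-T})\le-T(m-\delta)$.

3\) Set $V(\tau)=\eta_N^{-1}W(\tau)=\psi_Nh_N^\tau\cdots\psi_1h_1^\tau$. By (L1),
$$\ell\big(V(-T)V(T)^{-1}\big)\le\sum_{i=1}^N\big(\gamma(\psi_i)+2\ell(h_i^{-T})\big)\le N\big(\tfrac14+\delta-2T(m-\delta)\big).$$
The inverse element is conjugate to $W(T)W(-T)^{-1}$, and conjugation preserves length. So (L2) and 2.1.A give
$$\ell\big(V(T)V(-T)^{-1}\big)\le N\int_{-T}^T\lambda_N\,d\tau .$$
By (L1) the sum of the two left-hand sides is non-negative. Letting $\delta\to0$, we obtain
$$\int_{-T}^T(m-\lambda_N)\,d\tau\le\tfrac14. \tag{2.3.A}$$

4\) Every homeomorphism of $S^2$ preserving area and orientation is a uniform limit of elements of $G$ (see [CHMSS, §1.2]). For fixed $N$ and $T$, the integral in (2.3.A) is continuous under uniform convergence of the kicks. Hence (2.3.A) holds for homeomorphisms. Fatou's lemma gives the first inequality of the theorem.

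Finally, $m-H\ge\epsilon m$ outside $A_\epsilon$. Thus $m-\lambda(\tau)\ge\epsilon m\,(1-R(\tau,A_\epsilon))$, which gives the second inequality. $\square$

### *2.4 Link quasi-morphisms*

On $S^2$ we use coordinates $z\in[-\frac12,\frac12]$ and $\vartheta\in\mathbb R/\mathbb Z$, with $\Omega=dz\wedge d\vartheta$. A function $K(z)$ generates the flow $(z,\vartheta+tK'(z))$.

For $k\ge1$ and $0<c\le1/(k+1)$ there is a homogeneous quasi-morphism $r_{k,c}:G\to\mathbb R$ with $r_{k,c}\le\rho$, such that
$$r_{k,c}(h^1)=\frac1k\sum_{j=1}^kH\Big(\big(j-\tfrac{k+1}2\big)c\Big)\quad\text{when }H=H(z). \tag{2.4.A}$$
It is the homogenization of the spectral invariant of the link formed by these $k$ circles; see [CHMSS], which builds on [PS]. By [BFPS, §2], if all $r_{k,c}$ vanish on $h^1$ for a smooth autonomous $H$, then the symmetrization of $H$ vanishes and $\bar\rho(h^t)$ is bounded.

**Proof of 1.2.B.** Choose $r=r_{k,c}$ with $r(h^1)\ne0$. Replacing $(H,\tau)$ by $(-H,-\tau)$ if necessary, assume $r(h^1)>0$. Inequality (2.2.A) extends to homeomorphisms as in step 4 above. Hence $\int_a^b\lambda\,d\tau\ge(b-a)\,r(h^1)-D$. Since $\lambda\le\max H$, we may take $\theta=r(h^1)/\max H$ and $C=D/\max H$. $\square$

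## 3. Creating uniform distribution

In this section $X$ is arbitrary, $d=\dim X$, and $\|\cdot\|$ is the uniform norm.

### *3.1 Two lemmas*

**Lemma 3.1.A.** *Let $\mathcal F\subset C(X)$ be a compact set of functions with zero mean, and let $\delta>0$. There exist $g_0,\dots,g_{N-1}\in G$ with $\|\frac1N\sum F\circ g_i\|<\delta$ for all $F\in\mathcal F$.*

**Proof.** Take Hamiltonian flows $k_1^t,\dots,k_l^t$ whose vector fields span every tangent space. Put $g_t=k_1^{t_1}\cdots k_l^{t_l}$, and let $PF$ be the average of $F\circ g_t$ over $t\in[-1,1]^l$.

The map $t\mapsto g_tx$ is a submersion at $0$. By compactness, the distribution of $g_tx$ dominates a fixed multiple of $\mu$ on a ball of fixed radius about $x$. As $X$ is connected, the transition probabilities of some power $P^n$ dominate $c\mu$ with $c>0$.

The operator $P$ preserves zero mean, and $\|P^nF\|\le(1-c)\|F\|$ for such $F$. Take a high power of $P$ and replace the integral defining it by a Riemann sum. $\square$

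The next lemma says that Hofer-small maps can imitate arbitrary maps at every point, with a bounded number of failures.

**Lemma 3.1.B.** *Given $g_1,\dots,g_N\in G$ and $\epsilon>0$, there are $\psi_i\in G$ with $\bar\rho(\psi_i)<\epsilon$ such that each $x\in X$ satisfies $\psi_ix=g_ix$ for all but at most $d$ indices $i$.*

**Proof.** The group $G$ is simple [B], so it is generated by autonomous maps. Write $g_i=g_{i,m}\cdots g_{i,1}$, where $g_{i,j}$ is the time-one map of a function $K_{ij}$. Put $\beta=\epsilon/(2m)$ and
$$u_{ij}=K_{ij}\circ g_{i,j-1}\cdots g_{i,1}\ \bmod\beta .$$

Any $d+1$ of these functions map $X$ onto a null subset of $(\mathbb R/\beta\mathbb Z)^{d+1}$. So for generic numbers $t_{ij}$, no point satisfies $d+1$ of the equations $u_{ij}=t_{ij}$. By compactness there is $\eta>0$ such that no point satisfies $d+1$ of the inequalities $\operatorname{dist}(u_{ij},t_{ij})\le\eta$.

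Choose a smooth $\beta$-periodic function $s_{ij}$, of oscillation at most $\beta$, whose derivative is $1$ outside the $\eta$-neighbourhood of $t_{ij}+\beta\mathbb Z$. The time-one map $\psi_{i,j}$ of $s_{ij}\circ K_{ij}$ has norm at most $\beta$. Since $K_{ij}$ is conserved, $\psi_{i,j}$ agrees with $g_{i,j}$ wherever $s_{ij}'(K_{ij})=1$. The maps $\psi_i=\psi_{i,m}\cdots\psi_{i,1}$ have the required properties. $\square$

### *3.2 Locked blocks*

A *block* is a finite sequence $w=(\phi_1,\dots,\phi_n)$ in $G$. We write $|w|=n$ and $w(\tau)=\phi_nh^\tau\cdots\phi_1h^\tau$. The subgroup $(h^t)$ may be one-parameter or cyclic.

The block is *locked* on a compact set $E$ of periods if $w(\tau)$ takes finitely many values on $E$. An *$\epsilon$-power* of $w$ is a concatenation of copies of $w$ in which the last kick of each copy is multiplied on the left by an element of norm at most $\epsilon$.

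**Proposition 3.2.A.** *Let $E_1\subset E_2\subset\cdots$ be compact, let $w_k$ be locked on $E_k$, and let $\epsilon_k>0$. There is a sequence of kicks, made of consecutive stages, whose $k$-th stage is an $\epsilon_k$-power of $w_k$, such that the system is strictly ergodic for all $\tau\in\bigcup E_k$. Each stage can be made as long as we wish.*

**Proof.** Fix $\delta>0$ and a finite set $\mathcal F$ of continuous functions with zero mean. For a block $v$ with evolution $f^{(i)}(\tau)$, put
$$F_{v,\tau}=\frac1{|v|}\sum_{i<|v|}F\circ f^{(i)}(\tau).$$
Call $v$ *balanced* on $E$ if $\|F_{v,\tau}\|\le\delta$ for all $F\in\mathcal F$ and $\tau\in E$. This condition concerns all initial points and does not involve the last kick. Hence every $\epsilon$-power of a balanced block is balanced.

1\) We claim that if $w$ is locked on $E$, then for each $\epsilon>0$ some $\epsilon$-power of $w$ is balanced on $E$.

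Split $E$ into compact sets $E^1,\dots,E^M$ on which $w(\tau)$ is constant. Any $\epsilon$-power of $w$ is also constant on each of them. Suppose that $v$ is a $(j-1)\epsilon/M$-power of $w$ which is balanced on $E^1,\dots,E^{j-1}$; for $j=1$ take $v=w$. Let $W$ be the value of $v(\tau)$ on $E^j$.

The functions $F_{v,\tau}$, with $F\in\mathcal F$ and $\tau\in E^j$, form a compact family with zero mean. Choose $g_0,\dots,g_{N-1}$ for this family by 3.1.A, with accuracy $\delta/2$. Repeating the list, we may assume that $2(d+1)\|F\|/N<\delta/2$ for all $F\in\mathcal F$.

Apply 3.1.B to the maps $W^{-i}g_i$, $0<i<N$, to get $\psi_i$ of norm less than $\epsilon/(2M)$. Put $\psi_0=\psi_N=1$. Concatenate $N$ copies of $v$, and multiply the last kick of the $i$-th copy by
$$W^i\psi_i\psi_{i-1}^{-1}W^{-i}.$$
This element has norm less than $\epsilon/M$.

For $\tau\in E^j$, the evolution after $i$ copies is $W^i\psi_i$. At each point it agrees with $g_i$ for all but $d+1$ indices $i<N$. So the new block is balanced on $E^j$, and it remains balanced on the earlier sets. The claim follows by induction.

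2\) Let $F_1,F_2,\dots$ be dense among continuous functions with zero mean. Choose an $\epsilon_k$-power $v_k$ of $w_k$ which is balanced on $E_k$ for $\mathcal F=\{F_1,\dots,F_k\}$ and $\delta=1/k$. Let stage $k$ consist of so many copies of $v_k$ that its length exceeds $k$ times the sum of $|v_{k+1}|$ and the lengths of all earlier stages.

If the time $N$ lies in stage $k+1$, then all but $N/k$ terms of a Birkhoff sum of length $N$ fall into complete copies of $v_k$ or $v_{k+1}$. For $l\le k$ and $\tau\in E_k$, the Birkhoff average of $F_l$ therefore has norm at most $(1+\|F_l\|)/k$. $\square$

**Proof of 1.4.B.** Exhaust $E$ by finite sets $E_k$. The block $(1)$ is locked on each of them. Apply 3.2.A with $\epsilon_k\to0$. $\square$

## 4. Three locked blocks

A product of conjugates $g_ih^\tau g_i^{-1}$, with $g_i\in G$ independent of $\tau$, equals $w(\tau)$ for some block $w$, up to a constant right factor. So it suffices to find such products which take finitely many values on a given set of periods.

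### *4.1 Proof of 1.4.A*

Fix an irrational $\alpha$, and let $\Lambda$ be the lattice spanned by $(1,0)$ and $(\alpha,1)$. Take
$$X=(\mathbb R^2_p/\Lambda)\times(\mathbb R^2_q/\mathbb Z^2),\qquad\Omega=dp\wedge dq,\qquad H=\cos2\pi(p_1-\alpha p_2).$$
Then $h^t(p,q)=(p,q+t\nabla H(p))$.

The Lagrangian torus $L=\{p=0\}$ has $\pi_2(X,L)=0$, so it is heavy [EP2]. Thus the spectral invariant of $h^t$ grows at rate at least $\min_LH=1$. Since $X$ is aspherical, this invariant descends to $G$ and bounds $\rho$ from below [S]. Hence $\rho_\infty(h^1)=1$.

For $v\in\mathbb Z^2\setminus\{0\}$ put
$$\beta=v_1-\alpha v_2,\qquad a=\frac1{2\beta},\qquad y=\langle v,q\rangle\in\mathbb R/\mathbb Z .$$
The possible values of $|a|$ are dense in $(0,\infty)$. The translation $\sigma(p,q)=(p+av,q)$ changes the sign of $H$, so $\sigma h^t\sigma^{-1}=h^{-t}$. We imitate $\sigma$ by two Hamiltonian maps.

Let $\chi_0,\chi_1\ge0$ be smooth functions on $\mathbb R/\mathbb Z$ with integral $1$, supported in $J_0=[-\frac18,\frac18]$ and $J_1=[\frac38,\frac58]$ respectively. Put
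$$\theta_j(p,q)=\big(p+a(1-\chi_j(y))\,v,\ q\big).$$
This map is generated by a function of $y$ of oscillation at most $|a|$, so $\bar\rho(\theta_j)\le|a|$. It preserves $y$, commutes with $\sigma$, and equals $\sigma$ where $y\notin J_j$.

Write $h=h^\tau$. We claim that
$$\theta_1h\,\theta_0h\,\theta_1^{-1}h\,\theta_0^{-1}h=1\qquad\text{for }|\tau|\le|a|/60. \tag{4.1.A}$$
During these four steps the coordinate $y$ of a point moves by at most $8\pi|\beta\tau|<1/4$ in total. It therefore avoids $J_0$ or $J_1$ throughout. If it avoids $J_1$, the product acts on the point as
$$(\sigma h\theta_0h\sigma^{-1})\,h\theta_0^{-1}h=(h^{-1}\theta_0h^{-1})\,h\theta_0^{-1}h=1 .$$
If it avoids $J_0$, the product acts as
$$\theta_1h\,(\sigma h\theta_1^{-1}h\sigma^{-1})\,h=\theta_1h\,(h^{-1}\theta_1^{-1}h^{-1})\,h=1 .$$
This proves (4.1.A).

For (i), choose $0.6M<|a|<M$ and apply 3.2.A to this one block, with $\epsilon_k=M-|a|$.

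For (ii), use blocks with $|a_k|\nearrow\infty$ and $\epsilon_k=1$. Precede the first stage by finitely many trivial kicks, which does not affect strict ergodicity. Make this initial segment and the stages so long that $M_i\ge|a_k|+1$ from the beginning of stage $k$ on. $\square$

### *4.2 Proof of 1.4.C*

From now on we use a standard consequence of Moser's argument.

**(E)** Given finitely many disjoint closed discs in a connected surface, any embedding of their union into that surface which preserves area and orientation extends to a compactly supported Hamiltonian diffeomorphism.

Let $J(z,\vartheta)=(-z,-\vartheta)$; this is a rotation of $S^2$. Put $c=1/1000$. Take an even smooth function $0\le\kappa\le1$, supported in $(-c/2,c/2)$, with $\kappa(0)=1$. Take a smooth $0\le\xi\le1$, supported in $|\vartheta|\le1/4$ and equal to $1$ for $|\vartheta|\le1/5$. Define
$$H_0(z)=\kappa(z)-\kappa(z-c),\qquad Q=\xi(\vartheta)\,H_0(z-\tfrac14),\qquad H=H_0+Q-Q\circ J .$$
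The three terms have disjoint supports. The function $H$ has zero mean and attains its maximum $1$ on $\{z=0\}$.

Let $\sigma$ and $T$ be the translations of $z$ by $c$ and by $1/4$. Then $H_0\circ J\circ\sigma^{-1}=-H_0$. Choose a smooth $0\le\chi\le10$ with integral $1$, supported in $|\vartheta|<1/10$, and put $b(z,\vartheta)=(z-c\chi(\vartheta),\vartheta)$.

Cutting off Hamiltonians which depend only on $\vartheta$, we find $S\in G$ such that:

- $S=b\sigma$ for $|z|\le50c$;
- $S(z,\vartheta)=\big(z+c\chi(\vartheta)-c\chi(\vartheta-\frac12),\vartheta\big)$ for $|z-\frac14|\le50c$, so that $S=b^{-1}$ on the support of $Q$;
- $S$ is the identity on the support of $Q\circ J$.

For $\theta=SJ$ this gives
$$H\circ\theta^{-1}=-H_0\circ b^{-1}-Q\circ b+Q\circ J .$$

Consider $A(\tau)=\theta h^\tau\theta^{-1}h^\tau$ for small $|\tau|$, and let $h_0^t$ be the flow of $H_0$. Near $z=-1/4$ the two factors cancel. Near $z=0$ we get
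$$A_0(\tau)=b\,h_0^{-\tau}b^{-1}h_0^\tau ,$$
which is supported inside the box $\Pi=\{|z|\le20c,\ |\vartheta|\le1/6\}$. Near $z=1/4$ the factors cancel except in the region where $\xi=1$, and we get
$$T\,b^{-1}h_0^{-\tau}b\,h_0^\tau\,T^{-1}=gA_0(\tau)^{-1}g^{-1},\qquad g=Tb^{-1}.$$

Thus $A=A_0\cdot gA_0^{-1}g^{-1}$, with the factors supported in the disjoint discs $\Pi$ and $g\Pi$. By (E) there is $\pi\in G$ equal to $g$ on $\Pi$ and to $g^{-1}$ on $g\Pi$. Then
$$\pi A(\tau)\pi^{-1}A(\tau)=1$$
for all small $|\tau|$. The left-hand side is a product of four conjugates of $h^\tau$. Apply 3.2.A to the corresponding block. $\square$

### *4.3 Twists made of rotations*

Let $R_s(z,\vartheta)=(z,\vartheta+s)$, so that $R_1=1$. To prove 1.4.D we add a small twist to this rotation. The twist makes Hofer's norm grow. The rotation depends only on the fractional part $s$ of the period, and we use it to undo the twist accumulated during time $s$.

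Let $\Delta=\{I<1/10\}$ be a disc with polar coordinates $(I,\vartheta)$ and area form $dI\wedge d\vartheta$. Let $G_\Delta$ be its group of compactly supported Hamiltonian diffeomorphisms. Call a compactly supported function on $\Delta$ *tame* if near each point it has the form $\kappa\circ u$, with $\kappa,u$ smooth and $du\neq0$.

Consider germs at $s=0$ of paths in $G_\Delta$, multiplied pointwise. Let $\mathcal P$ be the group generated by the flows of tame functions. Let $\mathcal C\subset\mathcal P$ be generated by the commutators $[p,g]=pgp^{-1}g^{-1}$, where $p\in\mathcal P$ and $g\in G_\Delta$ is constant. The identity $[p_1p_2,g]=p_1[p_2,g]p_1^{-1}[p_1,g]$ shows that $\mathcal C$ is normal in $\mathcal P$. Modulo $\mathcal C$ we have $gpg^{-1}\equiv p$.

**Lemma 4.3.A.** *There is a compactly supported function $K_0(I)$ on $\Delta$, with zero integral and $K_0(1/20)=1$, whose flow $k_0^s$ belongs to $\mathcal C$.*

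**Proof.** Let $\kappa$ be smooth, equal to $1$ on $(-\infty,-0.001]$ and to $0$ on $[0.001,\infty)$. For a smooth function $u(\vartheta)$ with values in $[0.03,0.07]$, the function $V_u=\kappa(I-u(\vartheta))$ is tame. Denote its flow by $v_u$.

If $\int u_1=\int u_2$, then $v_{u_1}\equiv v_{u_2}$. Indeed, the shift of $I$ by $u_2-u_1$ is generated by a function of $\vartheta$. After a cut-off near the centre and the boundary, it carries $V_{u_1}$ to $V_{u_2}$.

Put $a=0.045$ and $c=0.01$. Take $0\le\chi(\vartheta)\le2c$ with integral $c$, supported in a proper arc. The functions $V_{a+\chi}$ and $V_a$ differ only in a coordinate rectangle. So the germ $v_{a+\chi}v_a^{-1}$ is supported in a slightly larger rectangle, and it is determined by the two functions there. The translation $I\mapsto I-c$ of this rectangle extends by (E) to an element of $G_\Delta$, which conjugates the germ to $v_{a-c+\chi}v_{a-c}^{-1}$. Hence
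$$v_{a+c}v_a^{-1}\equiv v_{a+\chi}v_a^{-1}\equiv v_{a-c+\chi}v_{a-c}^{-1}\equiv v_av_{a-c}^{-1}.$$
The flows $v_{a-c},v_a,v_{a+c}$ commute, so $K_0=V_{a+c}-2V_a+V_{a-c}$ has the required properties. $\square$

Embed the closure of $\Delta$ symplectically into the belt $B=\{|z|<2/5\}\subset S^2$. A *rotation word* is a product $e(s)=\prod_jf_jR_{\pm s}f_j^{-1}$ with equally many signs of each kind, where the $f_j\in G$ are supported in $B$. Rotation words form a group which is invariant under conjugation by maps supported in $B$.

**Lemma 4.3.B.** *Given $\delta\in(0,1)$, there are $\epsilon>0$ and a rotation word $e$ such that $k_0^{-\epsilon s}=e(s)$ for all $s\in[0,1-\delta]$.*

**Proof.** 1) We first prove a local statement. Let $p\in\mathcal P$ and $x\in\Delta$. Then $x$ has a neighbourhood $U$ such that, for every sufficiently small $\epsilon$, some rotation word agrees with $p(\epsilon s)$ on $U$ for all $s\in[0,1-\delta]$.

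For small $\epsilon$ every factor of $p$ moves points very little, so it suffices to treat the flow of one tame function. By Darboux's theorem and (E), we may assume that $x=(0,0)$ and that the function equals $\kappa(z)$ near $x$. Consider the map
$$(z,\vartheta)\mapsto\Big(z+\epsilon\kappa(z),\ \frac{\vartheta}{1+\epsilon\kappa'(z)}\Big)$$
on a thin rectangle $|z|\le\eta$, $\ \delta/2-1\le\vartheta\le\delta/4$. It preserves area. The rectangle has length less than $1$, so for small $\epsilon$ the map is an embedding into $B$. Extend it by (E) to $f\in G$ supported in $B$.

For $(z,\vartheta)$ in a fixed small neighbourhood of $(0,0)$ and $s\in[0,1-\delta]$, the points $(z,\vartheta-s)$ and $(z,\vartheta+\epsilon s\kappa'(z))$ lie in the rectangle. Therefore
$$f^{-1}R_sfR_{-s}(z,\vartheta)=(z,\vartheta+\epsilon s\kappa'(z)),$$
which is the flow of $\kappa(z)$ at time $\epsilon s$.

2\) Suppose that $g\in G_\Delta$ is supported in such a neighbourhood $U$, and let $e$ be the corresponding word. Then $[p(\epsilon s),g]=[e(s),g]$ on the whole sphere, and the right-hand side is a rotation word.

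By the fragmentation lemma [B], any $g\in G_\Delta$ is a finite product of maps supported in such neighbourhoods. These do not depend on $\epsilon$. Since $[p,g_1g_2]=[p,g_1]\,g_1[p,g_2]g_1^{-1}$, the path $[p(\epsilon s),g]$ is a rotation word on $[0,1-\delta]$ for all small $\epsilon$. The same then holds for every element of $\mathcal C$, and 4.3.A completes the proof. $\square$

### *4.4 Proof of 1.4.D*

Let the word $e$ from 4.3.B have $m$ factors of each sign. Put $K=\epsilon K_0/(2m)$.

Consider three copies of $\Delta$ in $S^2$, with disjoint closures. The first is the southern cap, with $I=z+\frac12$. The second is its image under $J$, and the third is the copy in $B$ used above. Let $k_1^t,k_2^t,k_3^t$ be the flow of $K$ in these copies. Then $e(s)=k_3^{-2ms}$ for $s\in[0,1-\delta]$.

Take $H=z+K(z+\frac12)$, which has zero mean. By (2.4.A),
$$\rho_\infty(h^1)\ge r_{19,\,1/20}(h^1)=\frac{\epsilon}{38m}>0 .$$

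We have $h^\tau=R_\tau k_1^\tau$ and $Jh^\tau J^{-1}=R_{-\tau}k_2^\tau$. Substitute these maps for $R_s$ and $R_{-s}$ in the word $e$. The result is a product $Z(\tau)$ of conjugates of $h^\tau$.

The flows $k_1$ and $k_2$ commute with each other, with the rotations, and with all maps supported in $B$. So for $\tau=n+s$, where $n\in\mathbb Z$ and $s\in[0,1-\delta]$,
$$Z(\tau)=k_1^{m\tau}\,k_2^{m\tau}\,k_3^{-2ms}.$$
By (E), some $\pi\in G$ permutes the three parametrized discs cyclically. Then
$$Z(\tau)\cdot\pi Z(\tau)\pi^{-1}\cdot\pi^2Z(\tau)\pi^{-2}=(k_1k_2k_3)^{2m\tau-2ms}=(k_1k_2k_3)^{2mn}.$$

This does not depend on $s$. Thus a single block is locked on every compact subset of $\mathbb Z+[0,1-\delta]$. Proposition 3.2.A, with $\epsilon_k=1$, gives the required bounded sequence of kicks. $\square$
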